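\documentclass[hidelinks,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\whp}{{\sl whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mdl}[1]{\Gamma\langle #1\rangle}

\begin{document}

\title{\bf A sharp universal bound on saturation numbers in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least number of edges in a maximal $F$-free subgraph of $G$. Kor\'andi and Sudakov proved that, for constant $p$, the saturation number of every clique on at least three vertices in the random graph $\G(n,p)$ is $(1+o(1))n\log_{1/(1-p)}n$ with high probability. We prove that this is an upper bound for every fixed graph $F$. Consequently, it is the asymptotic value of $\sat(\G(n,p),F)$ whenever each edge of $F$ lies in a triangle. This confirms the sharp asymptotics suggested by Diskin, Hoshen, and Zhukovskii. In particular, it settles the case of complete multipartite graphs with at least three parts, which was open for $p<1/2$.
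\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $F$ always denotes a fixed graph with at least one edge. A graph is {\it $F$-free} if it does not contain a copy of $F$. A spanning subgraph $H$ of a graph $G$ is {\it $F$-saturated in $G$} if it is $F$-free, while $H+e$ contains a copy of $F$ for each $e\in E(G)\setminus E(H)$. We write $\sat(G,F)$ for the smallest number of edges in such a subgraph. For complete host graphs, this parameter goes back to Zykov \cite{zyk} and to Erd\H{o}s, Hajnal, and Moon \cite{erd}, who showed that
$$\sat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$$
for $n\geqslant s\geqslant2$. K\'aszonyi and Tuza \cite{kas} proved that $\sat(K_n,F)=O(n)$ for every $F$, and that cliques have the largest saturation number among graphs of a given order.

Let $\G(n,p)$ be the binomial random graph, where $p\in(0,1)$ is a constant. An event holds {\it with high probability}, or \whp, if its probability tends to $1$ as $n\to\infty$. Kor\'andi and Sudakov \cite{kor} proved that \whp
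\begin{equation}\label{eq:ks}
\sat\big(\G(n,p),K_s\big)=\big(1+o(1)\big)n\log_{\frac1{1-p}}n
\end{equation}
for every fixed $s\geqslant3$. Their lower bound applies to every $F$ in which each edge lies in a triangle. Later work treated stars \cite{DZ,MT} and cycles \cite{DSZ}. Miralaei, Mohammadian, Tayfeh-Rezaie, and Zhukovskii \cite{MMTZ} gave an explicit linear upper bound for every bipartite $F$, together with lower bounds for complete bipartite graphs.

Arbitrary graphs $F$ were studied by Diskin, Hoshen, and Zhukovskii \cite{DHZ}. They showed that \whp\ $\sat(\G(n,p),F)=O(n\log n)$, with a constant that depends on $F$ and $p$. They also extended \eqref{eq:ks} to two families. The first is defined by a condition on $2$-connected subgraphs and includes the graphs $K_{1,1,s_3,\ldots,s_t}$. The second consists of all complete multipartite graphs with at least three parts, but here their proof requires $p\geqslant1/2$, and they left the range $p<1/2$ open. On this evidence, they suggested that \eqref{eq:ks} may hold for every graph in which each edge lies in a triangle.

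We prove this. In fact, the upper bound needs no assumption on $F$.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ be constant and let $F$ be any graph. There is a constant $\gamma>0$ such that \whp
$$\sat\big(\G(n,p),F\big)\leqslant n\log_{\frac1{1-p}}n+O\big(n\log^{1-\gamma}n\big).$$
\end{theorem}

Thus no graph has an asymptotically larger saturation number in $\G(n,p)$ than the triangle. Theorem \ref{thm:main} and the lower bound from \cite{kor}, which we recall as Theorem \ref{thm:lower}, give the following.

\begin{theorem}\label{thm:sharp}
Let $p\in(0,1)$ be constant and let $F$ be a graph in which every edge lies in a triangle. Then, \whp
$$\sat\big(\G(n,p),F\big)=\big(1+o(1)\big)n\log_{\frac1{1-p}}n.$$
\end{theorem}

The proportion of graphs on $f$ vertices that satisfy this hypothesis tends to $1$ as $f$ grows. So Theorem \ref{thm:sharp} determines the saturation number asymptotically for almost all graphs $F$. It also covers the case left open in \cite{DHZ}.

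\begin{corollary}
For every constant $p\in(0,1)$, every $t\geqslant3$, and all positive integers $s_1,\ldots,s_t$, \whp\ $\sat(\G(n,p),K_{s_1,\ldots,s_t})=(1+o(1))n\log_{1/(1-p)}n$.
\end{corollary}

Let us describe the main difficulty. Following \cite{kor}, we join a set $T$ of about $p^{-1}\log_{1/(1-p)}n$ vertices to the rest of the graph. This handles most pairs of vertices, but not the pairs inside a small set $Z$ of atypical vertices. Those require a second set $W$ of $\Theta(\log n)$ vertices. We must then prevent $W$ from acquiring $\Theta(n\log n)$ edges to the typical vertices. For cliques, this is done in \cite{kor} with a third set. For triangles, the sets involved and the connections between them form a five-cycle. The construction is therefore triangle-free, but it contains many other $3$-chromatic graphs, and the same problem occurs for every chromatic number.

Our main new ingredient, presented in Section \ref{sc:template}, is a way to protect $W$ that is adapted to $F$. We define an operation on graphs, similar to the construction of Haj\'os \cite{haj}, and show by an extremal argument that it can be applied to some homomorphic image of $F$ so that $F$ has no homomorphism to the result. In Section \ref{sc:model}, we extend the resulting graph to a finite $F$-free model that is maximal in a suitable sense. In Section \ref{sc:upper}, we realize the model inside $\G(n,p)$ and prove Theorem \ref{thm:main}. As in \cite{kas}, we never describe the saturated graph itself. We construct an $F$-free graph all of whose $F$-free extensions are sparse. The splitting of vertices into common neighborhoods of small sets is borrowed from \cite{DHZ,MMTZ}.

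\section{Notation and preliminaries}\label{sc:prelim}

We write $[m]=\{1,\ldots,m\}$, and $\log$ is the natural logarithm. For a graph $G$ and $A\subseteq V(G)$, let $G[A]$ be the subgraph induced on $A$ and let $N_G(A)$ be the set of common neighbors of the vertices of $A$, with $N_G(\varnothing)=V(G)$. The degree of $v$ is $d_G(v)=|N_G(v)|$.

We write $F\to D$ if there is a homomorphism from $F$ to $D$. The {\it blow-up} $D(f)$ is obtained by replacing each vertex of $D$ with an independent set of size $f$, called its {\it class}, and each edge with a complete bipartite graph. If $f=|V(F)|$, then $D(f)$ contains a copy of $F$ if and only if $F\to D$.

We use the Chernoff bound \cite[Theorem 2.1]{JLR} and three other known results.

\begin{theorem}[{\cite[Theorem 2.2]{kor}}]\label{thm:lower}
Let $p\in(0,1)$ be constant and let $\rho=1/(1-p)$. Then, \whp\ $G\sim\G(n,p)$ has the following property. If $H$ is a spanning subgraph of $G$ and adding any edge of $E(G)\setminus E(H)$ to $H$ creates a new triangle, then $|E(H)|\geqslant n\log_\rho n-6n\log_\rho\log_\rho n$.
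\end{theorem}

If every edge of $F$ lies in a triangle, then every $F$-saturated subgraph of $G$ satisfies this hypothesis. Hence Theorem \ref{thm:sharp} follows from Theorems \ref{thm:main} and \ref{thm:lower}.

\begin{theorem}[\cite{DHZ}, {\cite[Theorem 1.1]{MMTZ}}]\label{thm:bip}
If $p\in(0,1)$ is constant and $F$ is bipartite, then \whp\ $\sat(\G(n,p),F)=O(n)$.
\end{theorem}

This is stated there for graphs without isolated vertices. Isolated vertices of $F$ do not affect the saturation number when $n\geqslant|V(F)|$.

\begin{theorem}[{\cite[Theorem 2.1 and Remark 2]{DHKZ}}]\label{thm:ramsey}
Let $p\in(0,1)$ be constant and let $L$ be a graph. Let $\mathcal F$ be a finite family of graphs, each of which has a $2$-connected subgraph that is not contained in $L$. Then there is $\delta>0$ such that \whp\ $\G(n,p)$ has a spanning subgraph which contains no member of $\mathcal F$ and in which every set of at least $n^{1-\delta}$ vertices spans a copy of $L$.
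\end{theorem}

\begin{corollary}\label{cor:ramsey}
For constants $p\in(0,1)$ and $r,f\geqslant2$, there is $\delta\in(0,1)$ such that \whp\ $\G(n,p)$ has a spanning subgraph $R$ with the following properties. Every subgraph of $R$ on at most $f$ vertices is $(r-1)$-colorable, and every set of at least $n^{1-\delta}$ vertices spans a copy of $K_{r-1}(f)$ in $R$.
\end{corollary}

\begin{proof}
For $r=2$, take $R$ edgeless. For $r\geqslant3$, every graph of chromatic number at least $r$ has a $2$-connected subgraph of chromatic number at least $r$. So Theorem \ref{thm:ramsey} applies to $L=K_{r-1}(f)$ and the family of all such graphs on at most $f$ vertices.
\end{proof}

We also need two elementary estimates. The first is a variant of \cite[Claim 2.1]{kor}.

\begin{lemma}\label{lm:tail}
Let $p\in(0,1)$, $\gamma\in(0,1/2)$, and $b>0$ be constants. Set $k=\log_{1/(1-p)}n$ and $\eps=\log^{-\gamma}n$. If $n$ is large and $s\geqslant(1+\eps)k$, then $\mathbb P[\mathrm{Bin}(s,p)\leqslant b\eps^2k]\leqslant n^{-1-\eps/2}$.
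\end{lemma}

\begin{proof}
By monotonicity, we may assume that $s=\lceil(1+\eps)k\rceil$. With $t=\lfloor b\eps^2k\rfloor$, the probability is at most
$$\binom st(1-p)^{s-t}\leqslant n^{-1-\eps}\exp\Big(O\big(\eps^2k\log(1/\eps)\big)\Big)\leqslant n^{-1-\eps/2}.\qedhere$$
\end{proof}

\begin{lemma}\label{lm:inter}
Let $\eta\in(0,1)$ and let $f$ be a positive integer. Set $h=\lceil2f/\eta\rceil$ and $\theta=\eta/(2\binom hf)$. Among any $h$ subsets of a finite set $T$, each of size at least $\eta|T|$, there are $f$ whose intersection has size at least $\theta|T|$.
\end{lemma}

\begin{proof}
The sizes of the subsets add up to at least $h\eta|T|$. The elements lying in fewer than $f$ subsets contribute at most $f|T|\leqslant h\eta|T|/2$ to this sum. So at least $\eta|T|/2$ elements lie in at least $f$ subsets, and the pigeonhole principle finishes the proof.
\end{proof}

\section{A template for nonbipartite graphs}\label{sc:template}

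In this section, $F$ is a graph with chromatic number $r+1$, where $r\geqslant2$.

Let $D$ be a graph with a clique $Q=\{q_0,q_1,\ldots,q_{r-1}\}$. We define a graph $\Lambda=\Lambda(D,Q)$ in three steps.
\begin{itemize}
\item For $i\in[r-1]$, let $D_i$ be a copy of $D$ with the edge $q_0q_i$ deleted, and let $w_i$ be the copy of $q_i$ in $D_i$. These copies are disjoint, except that all copies of $q_0$ are identified into one vertex $y$.
\item Add new vertices $z,x_1,\ldots,x_{r-1}$. Let $D_0$ be the complete graph on $\{y,z,x_1,\ldots,x_{r-1}\}$ with the edge $yz$ deleted. Set $w_0=z$.
\item Let $\Lambda$ be the union of $D_0,\ldots,D_{r-1}$ and the complete graph on $\{w_0,\ldots,w_{r-1}\}$.
\end{itemize}
Note that $y$ is adjacent to no $w_i$, that $D_0+yw_0\cong K_{r+1}$, and that $D_i+yw_i\cong D$ for $i\geqslant1$. There is a homomorphism $\pi\colon\Lambda\to D$ that sends $z$ to $q_0$, sends $x_i$ to $q_i$, and sends each vertex of $D_1,\ldots,D_{r-1}$ to the vertex of which it is a copy.

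In our application, $y$ represents the typical vertices and $z$ the atypical ones. The cliques $\{x_1,\ldots,x_{r-1}\}$ and $\{w_1,\ldots,w_{r-1}\}$ represent the two sets of logarithmic size described in the introduction. If $F\to D$, then $D_i$ forbids a dense connection between $w_i$ and $y$. The choice $D=K_{r+1}$ gives the pattern behind the construction in \cite{kor}. Our goal is the following.

\begin{theorem}\label{thm:template}
There are a graph $D$ and an $r$-clique $Q$ in $D$ such that $F\to D$ and $F\not\to\Lambda(D,Q)$.
\end{theorem}

Call a graph {\it rich} if, for every subgraph $C$ that is not $r$-colorable and every $e\in E(C)$, the graph $C-e$ contains $K_r$. Clearly, $K_{r+1}$ is rich, and subgraphs of rich graphs are rich.

\begin{lemma}\label{lm:rich}
If $D$ is rich, then so is $\Lambda(D,Q)$.
\end{lemma}

\begin{proof}
Let $C$ be a subgraph of $\Lambda$ that is not $r$-colorable. For $0\leqslant i\leqslant r-1$, let $C_i$ be the spanning subgraph of $D_i$ formed by the edges of $C$ in $D_i$. Each $D_i+yw_i$ is rich. So if some $C_i$ is not $r$-colorable, then $C_i$ contains a copy of $K_r$ avoiding any prescribed edge, and we are done.

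Assume that every $C_i$ is $r$-colorable. Call $i$ {\it rigid} if $y$ and $w_i$ receive the same color in every proper $r$-coloring of $C_i$. Suppose that at most one index is rigid. Let $j$ be this index if it exists, and let $j=0$ otherwise. In both cases, $C_j$ has a proper $r$-coloring in which $y$ and $w_j$ have the same color. Every other $C_i$ has one in which $y$ and $w_i$ have different colors. After permuting colors, we may assume that each $w_i$ has color $i$ and that $y$ always has color $j$. These colorings combine into a proper $r$-coloring of $C$, a contradiction.

Hence there are two rigid indices. If $i$ is rigid, then $C_i+yw_i$ is not $r$-colorable, so $C_i$ contains $K_r$ by the richness of $D_i+yw_i$. Thus $C$ contains two edge-disjoint copies of $K_r$, and one of them survives the deletion of any edge.
\end{proof}

\begin{lemma}\label{lm:section}
If $d_D(q_0)\geqslant r$ and $d_D(q_1)\geqslant r$, then there is no homomorphism $\sigma\colon D\to\Lambda$ such that $\pi\circ\sigma$ is the identity.
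\end{lemma}

\begin{proof}
Suppose that $\sigma$ exists. It is injective, and $\sigma(q_0)\in\pi^{-1}(q_0)=\{y,z\}$. The map $\pi$ sends $N_\Lambda(z)$ into $\{q_1,\ldots,q_{r-1}\}$, so $\sigma(q_0)=z$ would give $d_D(q_0)\leqslant r-1$. Hence $\sigma(q_0)=y$, and $z$ is not in the image of $\sigma$.

The vertices $\sigma(q_1),\ldots,\sigma(q_{r-1})$ are pairwise adjacent neighbors of $y$. None of them belongs to $\{w_0,\ldots,w_{r-1}\}$, so they all lie in a single $D_i$. If $i\geqslant1$, then $\sigma(q_i)=w_i$, since $w_i$ is the only preimage of $q_i$ in $D_i$. This is impossible. Thus $i=0$ and $\sigma(q_1)=x_1$. But $x_1$ has only $r-1$ neighbors other than $z$, which contradicts $d_D(q_1)\geqslant r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:template}]
Call a graph {\it $F$-minimal} if $F$ has a homomorphism to it but to none of its proper subgraphs. An $F$-minimal graph has at most $|V(F)|$ vertices. The graph $K_{r+1}$ is rich and $F$-minimal. So we may choose a rich $F$-minimal graph $D$ with as many vertices as possible.

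Since $F\to D$, the graph $D$ is not $r$-colorable. A minimal subgraph of $D$ that is not $r$-colorable has minimum degree at least $r$, and it contains $K_r$ because $D$ is rich. Let $Q$ be the vertex set of this clique. Then all vertices of $Q$ have degree at least $r$ in $D$.

Suppose that $F\to\Lambda(D,Q)$, and let $D'$ be an $F$-minimal subgraph of $\Lambda(D,Q)$. By Lemma \ref{lm:rich}, $D'$ is rich, so $|V(D')|\leqslant|V(D)|$. On the other hand, $F\to D'\to\pi(D')$ and $D$ is $F$-minimal. So $\pi$ maps the vertices and edges of $D'$ onto those of $D$. It follows that $\pi$ restricts to an isomorphism from $D'$ to $D$. Its inverse contradicts Lemma \ref{lm:section}.
\end{proof}

\section{A maximal finite model}\label{sc:model}

We keep the notation of Section \ref{sc:template}, with $D$ and $Q$ given by Theorem \ref{thm:template}. Set $f=|V(F)|$ and $M=\lceil1/(1-p)\rceil$, so that $M\geqslant2$.

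Let $\Gamma$ be obtained from $\Lambda$ by replacing the clique $\{x_1,\ldots,x_{r-1}\}$ with $M+f$ disjoint $(r-1)$-cliques $Q_1,\ldots,Q_{M+f}$, each completely joined to $y$ and $z$. Since $\Gamma\to\Lambda$, we have $F\not\to\Gamma$. The copy of $K_{r-1}(f)$ in $\Gamma(f)$ that corresponds to $Q_j$ is the {\it $j$th brick}. There are no edges between different bricks. So any set of at most $f$ vertices from the bricks can be mapped injectively into a single brick in a way that preserves the edges among them. We refer to this as {\it moving} the vertices into that brick. Put
$$\Omega=\{w_1,\ldots,w_{r-1}\},\qquad P_0=Q_1\cup\cdots\cup Q_{M+f},\qquad P_i=N_{D_i}(w_i)\quad\text{for }i\in[r-1].$$

A {\it unit} is a complete bipartite graph between $f$ {\it leaves} and a possibly empty set of {\it centers}, in which every vertex is assigned a subset of $V(\Gamma)$, called its {\it type}. To {\it attach} a unit to $\Gamma(f)$, we add a new copy of it and join each vertex of type $\tau$ to the classes of all vertices in $\tau$. For a multiset $\U$ of units, $\mdl\U$ denotes the graph obtained by attaching all of them. We say that $\U$ is {\it admissible} if $\mdl\U$ is $F$-free. We use three kinds of units.
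\begin{itemize}
\item For a vector $\alpha=(\alpha_0,\ldots,\alpha_{r-1})$ of nonnegative integers, $U(\alpha)$ has leaves of type $N_\Gamma(y)$ and, for each $i$, has $\alpha_i$ centers of type $P_i$.
\item For $0\leqslant a\leqslant f$, the unit $U'(a)$ has leaves of type $\Omega\cup Q_1\cup\cdots\cup Q_M$ and has $a$ centers. Its $t$th center has type $\Omega\cup Q_{M+t}$.
\item For $0\leqslant a<f$ and distinct $j,j'\in[M]$, the unit $U'(a;j,j')$ has leaves of type $\Omega\cup Q_{j'}$. It has the centers of $U'(a)$ and one extra center of type $\Omega\cup Q_j$.
\end{itemize}
We denote the standard basis vectors by $e_0,\ldots,e_{r-1}$, and we use $+$ for adding units to a multiset.

\begin{lemma}\label{lm:model}
There are a vector $\alpha$, an integer $a$ with $0\leqslant a<f$, and a finite admissible multiset $\U$ of units of the above kinds such that the following hold.
\begin{itemize}
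\item[\rm(i)] $\U$ contains $f$ copies of $U(\alpha)$ and $f$ copies of $U'(a)$.
\item[\rm(ii)] For all $i\in\{0,\ldots,r-1\}$ and $j\in[M+f]$, the graph $\mdl{\U+U(\alpha+e_i)}$ contains a copy of $F$ that meets no brick other than the $j$th.
\item[\rm(iii)] For all distinct $j,j'\in[M]$, the graph $\mdl{\U+U'(a;j,j')}$ contains a copy of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We add the three kinds of units in turn.

No admissible multiset contains a unit $U(\beta)$ with $\beta_i\geqslant f$ for some $i$. Indeed, if $i=0$, then $f$ centers of type $P_0$, the leaves, and a brick span $K_{r+1}(f)$. If $i\geqslant1$, then $f$ centers of type $P_i$, the leaves, and the classes of $V(D_i)\setminus\{y,w_i\}$ span $D(f)$. Both graphs contain $F$. On the other hand, $f$ copies of $U(0)$ form an admissible multiset, since the resulting graph has a homomorphism to $\Gamma$.

Consider the admissible multisets of units of the first kind that contain $f$ copies of $U(0)$ and at most $f$ copies of each unit. There are finitely many of them. Let $\U_1$ be one that is maximal under inclusion. Among the vectors $\alpha$ such that $\U_1$ contains $f$ copies of $U(\alpha)$, choose one with the largest sum of coordinates. Then $\U_1$ has fewer than $f$ copies of $U(\alpha+e_i)$, so $\mdl{\U_1+U(\alpha+e_i)}$ contains a copy of $F$. In this graph, every vertex outside the bricks is joined either to all bricks or to none. We can therefore move the vertices of this copy that lie in bricks into any prescribed brick. This proves (ii) for every $\U\supseteq\U_1$.

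Next, $\U_1+f\cdot U'(0)$ is admissible. To see this, note that the new leaves and the class of $z$ form an independent set, and every neighbor of a new leaf is joined to the whole class of $z$. So the at most $f$ vertices of a copy of $F$ in this independent set could be replaced with vertices of the class of $z$, giving a copy of $F$ in $\mdl{\U_1}$. In contrast, no admissible multiset contains $U'(f)$, because its centers, its leaves, and the classes of $\Omega$ span $K_{r+1}(f)$. Hence there is $a$ with $0\leqslant a<f$ such that $\U_2=\U_1+f\cdot U'(a)$ is admissible and $\U_1+f\cdot U'(a+1)$ is not.

Finally, we show that $\U_1+f\cdot U'(a;j,j')$ is not admissible for any distinct $j,j'\in[M]$. Take a copy of $F$ in $\mdl{\U_1+f\cdot U'(a+1)}$. Move its vertices in the first $M$ bricks into the $j'$th brick, and move its vertices in the $(M+a+1)$th brick into the $j$th brick. Replace each copy of $U'(a+1)$ with a copy of $U'(a;j,j')$, letting the extra center play the role of the last center. All edges are preserved, so we obtain a copy of $F$ in $\mdl{\U_1+f\cdot U'(a;j,j')}$.

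Now start from $\U_2$ and add units $U'(a;j,j')$ one at a time, as long as admissibility can be maintained. Each of these units is added fewer than $f$ times, so the process stops. The resulting multiset $\U$ satisfies (i)--(iii).
\end{proof}

\section{Upper bound for arbitrary graphs}\label{sc:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bip}, we may assume that $F$ has chromatic number $r+1\geqslant3$. We use the notation of Section \ref{sc:model}, with $\alpha$, $a$, and $\U$ given by Lemma \ref{lm:model}. Let $\delta$ be given by Corollary \ref{cor:ramsey}. For a sufficiently large constant $c$, set
$$\gamma=\frac{\delta}{2f+3},\qquad\eps=\log^{-\gamma}n,\qquad k=\log_{\frac1{1-p}}n,\qquad\ell=\lceil c\log\log n\rceil,\qquad m=\lceil c\log n\rceil.$$
Note that $\gamma<1/9$. Let $h$ and $\theta$ be given by Lemma \ref{lm:inter} for $\eta=\eps^2$. Then $h=O(\eps^{-2})$, and $\theta$ has order $\eps^{2f+2}$. Let $G\sim\G(n,p)$.

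\medskip\noindent{\it The special vertices.}
Call a vertex of $\Gamma$ {\it small} if it lies outside $\Omega\cup Q_1\cup\cdots\cup Q_M$. We choose disjoint sets $S,T,W\subseteq V(G)$, each divided into disjoint pieces as follows.
\begin{itemize}
\item The set $S$ consists of an $f$-set $X_v^s$ for each small $v$ and each $s\in[\ell]$, a copy $C_s$ of the set of centers of $U(\alpha)$ for each $s\in[\ell]$, and a copy of the vertex set of each unit in $\U$.
\item The set $T$ consists of sets $T_1,\ldots,T_M$, each of size $\lceil(1+2\eps)k/(pM)\rceil$.
\item The set $W$ consists of an $f$-set $X_v^s$ for each $v\in\Omega$ and each $s\in[m]$, and a copy $C'_s$ of the set of centers of $U'(a)$ for each $s\in[m]$.
\end{itemize}
Thus $|S|=O(\log\log n)$ and $|T|+|W|=O(\log n)$. We require that $S$ is a clique of $G$ and that $T\cup W\subseteq N_G(S)$.

To achieve this, fix a set $V_0$ of $\lfloor\sqrt n\rfloor$ vertices. Pick the vertices of $S$ from $V_0$ one at a time, each among the common neighbors of the previous ones, and expose the edges between each picked vertex and $V_0$. By the Chernoff bound, \whp\ each step keeps at least a $p/2$ fraction of the common neighborhood. So at the end $S$ has at least $n^{1/3}$ common neighbors in $V_0$, and we choose $T$ and $W$ among them. We condition on the exposed pairs, all of which lie in $V_0$ and meet $S$.

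Let $B=V(G)\setminus(S\cup T\cup W)$, and put
$$S_s=C_s\cup\bigcup_{v\text{ small}}X_v^s\quad\text{for }s\in[\ell],\qquad W_s=\bigcup_{v\in\Omega}X_v^s\quad\text{for }s\in[m].$$
Call $v\in B$ {\it typical} if it has at least $(1+\eps)k$ neighbors in $T$. Call an ordered pair $(u,v)$ of distinct vertices of $B$ {\it bad} if $v$ is typical and $u$ and $v$ have fewer than $\eps^2|T|$ common neighbors in $T$.

\begin{claim}\label{cl:random}
The following properties hold \whp.
\begin{itemize}
\item[\rm(P1)] Each $G[T_j]$ has a spanning subgraph $R_j$ in which every subgraph on at most $f$ vertices is $(r-1)$-colorable and every set of at least $\theta|T_j|$ vertices spans a copy of $K_{r-1}(f)$.
\item[\rm(P2)] Every vertex of $T$ has degree at most $pn+n^{2/3}$.
\item[\rm(P3)] For each $j\in[M]$, every vertex of $B$ has at least $\eps^2|T|$ neighbors in $T\setminus T_j$.
\item[\rm(P4)] There are at most $n$ bad pairs.
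\item[\rm(P5)] For every $A\subseteq B\cup C'_1\cup\cdots\cup C'_m$ with $|A|\leqslant2f$, at least two of the sets $W_s$ are cliques contained in $N_G(A)$.
\item[\rm(P6)] Every vertex of $B$ belongs to some $N_G(C'_s)$.
\item[\rm(P7)] All but at most $n/\log^2n$ vertices of $B$ are typical and belong to some $N_G(S_s)$.
\end{itemize}
\end{claim}

\begin{proof}
Since $\gamma(2f+2)<\delta$ and $|T_j|=\Theta(\log n)$, we have $\theta\geqslant|T_j|^{-\delta}$ for large $n$. So (P1) follows from Corollary \ref{cor:ramsey}. Property (P2) follows from the Chernoff bound.

As $1-1/M\geqslant p$, we have $|T\setminus T_j|\geqslant(1+2\eps)k$. By Lemma \ref{lm:tail}, (P3) fails with probability at most $Mn^{-\eps/2}=o(1)$. Given the neighborhood in $T$ of a typical vertex $v$, the same lemma shows that $(u,v)$ is bad with probability at most $n^{-1-\eps/2}$. Markov's inequality now gives (P4).

For a fixed $A$, the events that $W_s$ is a clique contained in $N_G(A)$ are independent for $s\in[m]$, and their probabilities are bounded below by a positive constant. If $c$ is large, then fewer than two of them occur with probability at most $n^{-2f-1}$. The union bound gives (P5). Similarly, (P6) fails with probability at most $n(1-p^a)^m=o(1)$.

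Finally, let $v\in B\setminus V_0$. Since $p|T|\geqslant(1+2\eps)k$, the Chernoff bound shows that $v$ is not typical with probability at most $\exp(-\Theta(\eps^2k))\leqslant\log^{-3}n$. The sets $S_s$ are disjoint and have the same constant size. So for large $c$, the probability that $v$ lies in no $N_G(S_s)$ is $(1-p^{|S_1|})^\ell\leqslant\log^{-3}n$. Markov's inequality and $|V_0|\leqslant\sqrt n$ give (P7).
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

From now on, we assume (P1)--(P7).

\medskip\noindent{\it The initial graph.}
For $s\in[\ell]$, let $Y_s$ be the set of typical vertices $v$ for which $s$ is the least index with $v\in N_G(S_s)$. Set $Y=Y_1\cup\cdots\cup Y_\ell$ and $Z=B\setminus Y$. By (P7), $|Z|\leqslant n/\log^2n$. For $s\in[m]$, let $Z_s$ be the set of $v\in Z$ for which $s$ is the least index with $v\in N_G(C'_s)$. By (P6), the sets $Z_s$ partition $Z$.

We assign a type to every vertex outside $T$. The vertices of $X_v^s$ have type $N_\Gamma(v)$. The vertices of $C_s$, of $C'_s$, and of the copies of units in $S$ inherit their types from the corresponding units. The vertices of $Y$ have the type of the leaves of $U(\alpha)$, and the vertices of $Z$ have the type of the leaves of $U'(a)$.

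For each $j\in[M]$, every such type $\tau$ either contains $Q_j$ or is disjoint from it. Let $X(\tau)$ be the union of all sets $X_v^s$ with $v\in\tau$ and all sets $T_j$ with $Q_j\subseteq\tau$. Let $H_0$ be the spanning subgraph of $G$ formed by
\begin{itemize}
\item the edges of $R_1,\ldots,R_M$;
\item for each vertex $u\notin T$, all edges of $G$ between $u$ and $X(\tau)$, where $\tau$ is the type of $u$;
\item the edges of the copies of the units of $\U$ in $S$;
\item all edges between $C_s$ and $Y_s$ for $s\in[\ell]$, and all edges between $C'_s$ and $Z_s$ for $s\in[m]$.
\end{itemize}
Note that $H_0$ contains every edge of $G$ between $B$ and $T$.

\begin{claim}\label{cl:free}
The graph $H_0$ is $F$-free.
\end{claim}

\begin{proof}
Since $\U$ is admissible, it suffices to embed $H_0[A]$ into $\mdl\U$ for every set $A$ of at most $f$ vertices. By (P1), $R_j[A\cap T_j]$ is $(r-1)$-colorable, so we can embed it into the $j$th brick. For $v\notin Q_1\cup\cdots\cup Q_M$, we map $A\cap\bigcup_sX_v^s$ injectively into the class of $v$.

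Among the sets $C_s\cup Y_s$ and the copies of $U(\alpha)$ in $S$, at most $f$ meet $A$. By Lemma \ref{lm:model}(i), we can map their intersections with $A$ injectively into distinct copies of $U(\alpha)$ in $\mdl\U$, sending leaves and vertices of $Y$ to leaves, and centers to the corresponding centers. We treat the sets $C'_s\cup Z_s$ and the copies of $U'(a)$ in the same way. Each remaining unit in $S$ is mapped to its counterpart in $\mdl\U$. The resulting map is injective and preserves all edges of $H_0[A]$.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

By Claim \ref{cl:free}, $H_0$ extends to an $F$-saturated subgraph $H$ of $G$. It remains to bound $|E(H)|$.

\medskip\noindent{\it The edges of $H$.}
Suppose that we choose an index $s\in[\ell]$, a set $W_{s'}$ that is a clique of $G$, and a copy $L_j$ of $K_{r-1}(f)$ in $R_j$ for each $j\in[M]$. Recall that $S$ is a clique with $T\cup W\subseteq N_G(S)$. Hence the sets $X_v^s$ for small $v$, the set $W_{s'}$, the graphs $L_j$, and the copies of the units in $S$ span a copy of $\mdl\U$ in $H_0$, with $L_j$ as the $j$th brick. We call such a copy an {\it $s$-frame}. Whenever we do not specify $W_{s'}$ or some $L_j$, we choose them arbitrarily using (P5) and (P1).

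\begin{claim}\label{cl:Y}
Let $s\in[\ell]$. In $H$, every $u\in W$ has fewer than $f$ neighbors in $Y_s$, and every $u\in B$ has fewer than $h$ neighbors $v\in Y_s$ for which $(u,v)$ is not bad.
\end{claim}

\begin{proof}
In any $s$-frame, the vertices of $C_s$ are joined to all classes prescribed by their types. The vertices of $Y_s$ are joined to $C_s$ and to the classes of all small neighbors of $y$. All other neighbors of $y$ in $\Gamma$ lie in $Q_1\cup\cdots\cup Q_M$.

Assuming that the claim fails, we will find an index $i$, an $s$-frame avoiding $u$, one of its bricks, and neighbors $v_1,\ldots,v_f\in Y_s$ of $u$ in $H$ with the following two properties. The vertices $v_1,\ldots,v_f$ are joined in $H$ to the chosen brick. The vertex $u$ is joined in $H$ to the classes of $P_i$ if $i\geqslant1$, and to the chosen brick if $i=0$. Then $C_s\cup\{u\}$ and $v_1,\ldots,v_f$ form a copy of $U(\alpha+e_i)$ that is attached to the frame once all other bricks are deleted. By Lemma \ref{lm:model}(ii), $H$ contains a copy of $F$, which is a contradiction.

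First, suppose that $u\in W$ has neighbors $v_1,\ldots,v_f$ in $Y_s$. By (P5), there is an $s$-frame avoiding $u$. The vertices of $Y_s$ are joined to its last $f$ bricks, since these correspond to small neighbors of $y$. If $u$ lies in some $X_{w_i}^{s'}$, then $u$ is joined to the classes of $P_i$, because $P_i\subseteq N_\Gamma(w_i)$ consists of small vertices. We use this $i$ and the $(M+1)$th brick. If $u$ is the $t$th center in some $C'_{s'}$, then $u$ is joined to the $(M+t)$th brick. We use $i=0$ and this brick.

Next, suppose that $u\in B$ has $h$ neighbors $v\in Y_s$ for which $(u,v)$ is not bad. Apply Lemma \ref{lm:inter} to the sets $N_G(\{u,v\})\cap T$. It gives $f$ of these neighbors, say $v_1,\ldots,v_f$, such that $N_G(\{u,v_1,\ldots,v_f\})$ contains at least $\theta|T|$ vertices of $T$. It therefore contains at least $\theta|T_j|$ vertices of some $T_j$. By (P1), we can choose $L_j$ among these vertices. We use $i=0$ and the brick $L_j$.
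\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

\begin{claim}\label{cl:Z}
Let $s\in[m]$. In $H$, every $u\in Z$ has fewer than $h$ neighbors in $Z_s$.
\end{claim}

\begin{proof}
Suppose that $u$ has $h$ neighbors in $Z_s$. By (P3), there is $j\in[M]$ such that $u$ has at least $\eps^2|T_j|\geqslant\theta|T_j|$ neighbors in $T_j$. By (P1), we can choose $L_j$ inside $N_G(u)$.

By (P3), each of the $h$ neighbors of $u$ is adjacent to at least $\eps^2|T|$ vertices of $T\setminus T_j$. By Lemma \ref{lm:inter}, some $f$ of them, say $v_1,\ldots,v_f$, have at least $\theta|T|$ common neighbors in $T\setminus T_j$. So there is $j'\neq j$ for which we can choose $L_{j'}$ inside $N_G(\{v_1,\ldots,v_f\})$. Finally, the set $\{u,v_1,\ldots,v_f\}\cup C'_s$ has at most $2f$ vertices, so (P5) gives a clique $W_{s'}$ in its common neighborhood.

Take a $1$-frame with these choices. In $H_0$, all of $u$, $v_1,\ldots,v_f$, and $C'_s$ are joined to the classes of $\Omega$. Moreover, $u$ is joined to the $j$th brick, the vertices $v_1,\ldots,v_f$ are joined to the $j'$th brick and to $C'_s$, and the $t$th center in $C'_s$ is joined to the $(M+t)$th brick. Hence $C'_s\cup\{u\}$ and $v_1,\ldots,v_f$ form a copy of $U'(a;j,j')$ attached to the frame in $H$. By Lemma \ref{lm:model}(iii), $H$ contains a copy of $F$, which is a contradiction.
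\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

We now count the edges of $H$. By (P2), the number of edges meeting $S\cup T$ is at most
$$|S|n+|T|\big(pn+n^{2/3}\big)=nk+O(\eps nk).$$
By Claim \ref{cl:Y}, the number of remaining edges meeting $W$ is at most
$$|W|\big(|W|+|Z|+f\ell\big)=o(n).$$
All other edges lie inside $B=Y\cup Z$. By Claim \ref{cl:Y} and (P4), the number of those meeting $Y$ is at most
$$h\ell n+n=O\big(n\log^{2\gamma}n\,\log\log n\big).$$
By Claim \ref{cl:Z}, the number of edges inside $Z$ is at most
$$hm|Z|=O\big(n\log^{2\gamma-1}n\big)=o(n).$$
Since $\gamma<1/9$, these bounds add up to $nk+O(n\log^{1-\gamma}n)$. As $H$ is $F$-saturated in $G$, the theorem follows.
\end{proof}

\begin{remark}
The proof also applies when $F$ is replaced with a finite family of nonbipartite graphs. One takes $r+1$ to be the least chromatic number and $f$ to be the largest order of a member, and reads `$F\to D$' and `a copy of $F$' as referring to some member of the family.
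\end{remark}

\end{document}
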